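# Holomorphic rigidity of hyperbolic components

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milnor showed that a bounded hyperbolic component in a space of polynomial maps is determined, as a complex manifold, by its reduced mapping schema. We prove the converse: two such components are biholomorphic only if their schemata are isomorphic. We also find every biholomorphism. Apart from disk factors and one explicit quadratic symmetry, they are linear in the standard models. In particular, for $d\ge3$ the only holomorphic automorphisms of the component containing $z^d$ are its $d-1$ rotations.

## §1. Introduction.

We use the language of [M1]. A *reduced mapping schema* $S$ is a finite set of vertices, with a self-map $F$ and weights $w(v)\ge1$. Put $d(v)=w(v)+1$. The affine space $\mathcal P^S$ consists of all collections $f=(f_v)$, where $f_v$ is a monic centered polynomial of degree $d(v)$, regarded as a map from a plane attached to $v$ to a plane attached to $F(v)$. Let $H^S\subset\mathcal P^S$ be the hyperbolic component containing the *center* $f_v(z)=z^{d(v)}$. It is a bounded domain of dimension $\sum w(v)$.

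The critical Fatou components of a hyperbolic polynomial with connected Julia set, together with their first return map, define such a schema. The main theorem of [M1] (Theorems 4.1 and 5.1; see also [M2]) says that every bounded hyperbolic component with schema $S$ is a cell, canonically biholomorphic to $H^S$.

This leaves two questions. Can different schemata give the same complex manifold? Are there biholomorphisms other than the canonical ones? Theorem 2.2 answers both for all schemata. It is an analogue of Royden's theorem [Ro] on the automorphisms of Teichmüller space.

**Remarks.** For quadratic polynomials every component is a disk, by Douady and Hubbard [DH]. In higher degree, recent work has studied the boundaries of components [CWY], [GWW] and the complex analytic theory of spaces of Blaschke products [HLP]. We know of no earlier answer to the two questions, even for the cubic component containing $z^3$.

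Several ideas below come from elsewhere. The use of boundary values on a product goes back to Remmert and Stein [RS]. The link between harmonic measure and trivial holomorphic motions was studied by Zakeri [Z]. Locating a critical point in the basin of a quadratic model follows Petersen and Tan Lei [PT]. The results of §4 are in the spirit of Levin's work on symmetries of Julia sets [Le].

Section 2 states the theorem and fixes coordinates. Section 3 studies holomorphic families of disks which run out to the boundary of a component, and §4 studies conformal maps between moving Julia sets. Section 5 constructs enough families of disks to detect the multipliers and the critical orbits. The proof is completed in §6 for the periodic part of the schema, and in §7 for the rest.

## §2. Symmetries and Coordinates.

Let $\mathbb D$ be the unit disk. The space $H^S$ is the product of the corresponding spaces for the connected components of $S$. The symbol $(1)$ denotes the schema with one vertex, of weight one.

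**Definition 2.1.** The following maps are called *elementary*.

1. *Relabelings* $H^S\to H^{S'}$, induced by isomorphisms $S\to S'$.
2. *Rotations* $f_v(z)\mapsto\rho_v^{d(v)}f_v(z/\rho_v)$. Here $\rho_v\neq0$ and $\rho_v^{d(v)}=\rho_{F(v)}$. The alternative $\rho_v^{d(v)}=-\rho_{F(v)}$ is also allowed if $v$ is not periodic and $d(F(v))=2$.
3. *Flips.* Suppose that $u$ has no preimage, that $v=F(u)$ is not periodic and has no other preimage, and that $w(u)=w(v)=1$. Writing $f_u=z^2+b_u$ and $f_v=z^2+b_v$, the flip is
$$(b_u,\,b_v)\mapsto(ib_u,\;b_v+b_u^2).$$
4. *Disk automorphisms*, acting on a factor $H^{(1)}\cong\mathbb D$ which comes from a connected component $(1)$ of $S$.

A rotation multiplies the filled Julia set over $v$ by $\rho_v$. The minus sign is harmless, since the filled Julia set over a vertex of degree two is symmetric about the origin. A flip interchanges the two critical values $b_v$ and $b_v+b_u^2$ of $f_v\circ f_u$. Thus all elementary maps are biholomorphisms between the spaces $H^S$.

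**Theorem 2.2.** *The manifolds $H^S$ and $H^{S'}$ are biholomorphic if and only if $S\cong S'$. Every biholomorphism between them is a composition of elementary maps. If no connected component of $S$ is equal to $(1)$, then $\operatorname{Aut}(H^S)$ is finite and fixes the center.*

Poirier's appendix to [M1] realizes every schema by a polynomial. Combined with Milnor's theorem and the count of schemata in [M2], this gives the following.

**Corollary 2.3.** *The biholomorphism classes of bounded hyperbolic components in degree $d$ correspond bijectively to the reduced schemata of total weight $d-1$. For $d=2,\dots,7$ their numbers are $1,4,12,42,138,494$. For $d\ge3$, the automorphism group of the component containing $z^d$ is cyclic of order $d-1$.*

**Caution.** The automorphism group can be larger than Milnor's symmetry group $\bar G(S)$, because of the signs and the flips. Also, the theorem does not extend to proper maps. If a vertex $v$ of weight one is attached to a fixed vertex $r$ of weight one, then $(b_r,b_v)\mapsto(b_r,\,b_v^2+b_r)$ is a proper self-map of degree two.

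For the rest of this section $S$ is connected and $H=H^S$. The schema consists of a cycle, of total weight $n$, and of trees. The *root* of a tree is its vertex whose image is periodic. Let $C$ be the space $H^{S_0}$ for the cycle $S_0$ alone. For $t\in C$, the filled Julia set over a periodic vertex $r$ is the closure of a quasidisk $U_r(t)$.

A *marking* is a labeling $c_l$ of the critical points at each vertex. We call a label *periodic* if its vertex is periodic. The marked spaces $H^\sharp$ and $C^\sharp$ are bounded domains. They are finite branched covers of $H$ and $C$, and are connected because the center has only one preimage. Their deck groups consist of all permutations of labels within vertices.

At a non-periodic vertex $v$ we use the coordinates $b_v=f_v(0)$ and the $c_l$, which have sum zero. The *landing point* $y_l$ of a non-periodic label is the first point in the orbit of $c_l$ which lies over a periodic vertex $r(l)$.

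**Lemma 2.4.** *The landing points of a tree define a finite map from its marked coefficient space onto an affine space of the same dimension. A map $f$ belongs to $H$ if and only if its periodic part $t$ belongs to $C$ and every $y_l$ belongs to $U_{r(l)}(t)$. The projection $H\to C$ has connected fibers and a holomorphic section. When the non-periodic critical points are marked, each map $(t,y_l)$ is a submersion onto $\{(t,y):y\in U_{r(l)}(t)\}$, with connected fibers.*

**Proof.** If $v$ is the root, then $y_l-b_v$ is independent of $b_v$ and vanishes to second order at the origin. The $y_l$ are homogeneous for suitable positive weights on the coordinates. If all $y_l$ equal $y$, then $f_v=z^{d(v)}+y$ and all other maps of the tree are monomials. So the map is finite, and such points have just one preimage.

Every component of the preimage of a product of disks maps onto that product. Hence this preimage is connected, and the same argument applies with one $y_l$ fixed. For a section, let all landing points lie on the attracting cycle. ∎

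**2.5. Coordinates for the cycle.** Unless otherwise stated, we translate the planes over periodic vertices so that the attracting cycle is at the origins. Then $C^\sharp\subset\mathbb C^n$ has the $c_l$ as coordinates. The multiplier is
$$\lambda=\prod\mu_v,\qquad \mu_v=f_v'(0)=d(v)\prod_{l\in v}(-c_l).$$

The fibers of $\lambda:H\to\mathbb D$ are connected. Indeed, in the Blaschke model of [M1, §§3–4], $\lambda$ is the product of the values at $0$ of $n$ boundary-rooted Möbius factors, and these values are free parameters in $\mathbb D$.

Choose a periodic base vertex, and let $P$ be the first return map to its plane. Let $u_l$ be the first forward image of $c_l$ in this plane. The critical values of $P$ are the $u_l$ with $l$ periodic. For $\lambda\ne0$, let $\zeta$ be a Kœnigs function on the basin of $0$, so that $\zeta\circ P=\lambda\zeta$. Put
$$Z_l=\zeta(u_l),\qquad R_{ij}=Z_i/Z_j .$$
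By a *ratio* we mean a function $R_{ij}$ with $i\ne j$ both periodic. We use the following fact, from the proof of Lemma 5.2 in [M1].

> (∗) *Near a point of $C^\sharp$ where $\lambda$ and all $Z_l$ are nonzero and no ratio belongs to $\lambda^{\mathbb Z}$, the functions $\lambda,R_{21},\dots,R_{n1}$ are local coordinates.*

For $f\in\bar H$ with $|\lambda|<1$, call a critical point *lost* if it is not attracted to the cycle. Call it *central* if it lies in the immediate basin. Every $f\in\partial H$ has either $|\lambda|=1$ or a lost critical point.

**Lemma 2.6.** *Let $P_s$ be a holomorphic family of monic polynomials with connected Julia sets, parametrized by a ball. The Böttcher coordinates extend to a holomorphic motion $h_s$ of $J(P_{s_0})$ which respects the dynamics. If $y(s)\in K(P_s)$ is holomorphic and $y(s_0)\in J(P_{s_0})$, then $y(s)=h_s(y(s_0))$.*

**Proof.** The extension is given by the $\lambda$-lemma [MSS]. Approximate $y(s_0)$ by points $x\notin K(P_{s_0})$, and apply Hurwitz's theorem to the nowhere zero functions $y(s)-h_s(x)$. ∎

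## §3. Cylinders and Harmonic Measure.

Let $B$ be a ball in some complex vector space. A bounded holomorphic map $\sigma(a,s)$ on $\mathbb D\times B$ has nontangential boundary values at almost every $a\in\partial\mathbb D$, locally uniformly in $s$. By the uniqueness theorem of F. and M. Riesz, a bounded holomorphic function is independent of $s$ if its boundary values are independent of $s$ on a set of positive measure.

**Definition 3.1.** A *cylinder* in $H$ is a holomorphic map $\sigma:\mathbb D\times B\to H$, together with a set $E\subset\partial\mathbb D$ of positive measure such that $\sigma(a,s)\in\partial H$ for all $a\in E$ and $s\in B$. A *subcylinder* is obtained by shrinking $B$ and $E$, and replacing $\mathbb D$ by a subdomain bounded by a rectifiable Jordan curve which contains the new $E$. This subdomain is then uniformized by $\mathbb D$.

Biholomorphisms carry cylinders to cylinders. For fixed $a\in E$, the condition $|\lambda|=1$ does not depend on $s$, by the maximum principle. The condition that a marked critical point be lost does not depend on $s$ either, by Vitali's theorem.

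**Lemma 3.2.** *Given a cylinder and $s_0\in B$, there is $a_0\in E$ such that every neighborhood of $\sigma(a_0,s_0)$ contains the image of a subcylinder. Furthermore, a finite branched cover of $\mathbb D\times B$ by a bounded analytic set has a holomorphic section over some subcylinder.*

**Proof.** By the theorems of Egorov and Lusin, we may assume that $E$ is closed and that the boundary values are continuous and attained uniformly on $E$. Take a density point $a_0$, and form a thin sawtooth domain over the part of $E$ near $a_0$. Its Riemann map preserves sets of positive boundary measure, again by F. and M. Riesz.

For the second statement, take a linear function which separates a generic fiber. Its discriminant is bounded, holomorphic and not identically zero. The same construction gives a subcylinder on which this discriminant has no zeros. ∎

In particular, we may always assume that a cylinder is marked.

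**Lemma 3.3.** *Let $S$ be connected, and let $\sigma$ be a marked cylinder such that $|\lambda|<1$ and $c_l$ is lost for all $a\in E$. For almost every $a_0\in E$, the return maps $P_s$ of $\sigma(a_0,s)$ have the following properties.*

*(i) Their restrictions to the immediate basin are all conformally conjugate. Hence $\lambda$ is independent of $s$. If $\lambda\ne0$, so is $Z_j/Z_i$ whenever $c_i,c_j$ are central and $Z_i\neq0$.*

*(ii) Let $a_k\to a_0$ radially, and let $P_{k,s}$ be the return map of $\sigma(a_k,s)$. Suppose that $P_{k,s}^{m_k}(u_l)\to x(s)$, where $x(s_0)$ is in the basin of $0$. If $\lambda\neq0$, then $\zeta(x(s))/Z_i$ is independent of $s$, for $c_i$ as in (i).*

**Proof.** Take $a_0$ to be a Lebesgue point for the indicator function of $E$ and for the Taylor coefficients in $s$ of $\sigma$. Sequences as in (ii) exist: let $m_k$ be the first time at which $u_l$ enters a fixed small neighborhood of $0$ for $s=s_0$, and pass to a subsequence. By Vitali's theorem $x(s)$ is in the basin for every $s$. Adding a constant to $m_k$, we may assume that $x(s_0)$ lies in the immediate basin $U$ of $P_{s_0}$.

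Let $Y_k(a,s)$ be the $m_k$-th image of $u_l$ under the return map of $\sigma(a,s)$. These functions are holomorphic and uniformly bounded. Fix a Jordan domain $V\Subset U$ containing $x(s_0)$. Run a Brownian motion $\beta$ from $a_k$ until it hits $\partial\mathbb D$. With probability tending to one, it ends in $E$. By Doob's maximal inequality, $\sigma(\beta,\cdot)$ also stays arbitrarily close to $\sigma(a_0,\cdot)$ along the whole path, with probability tending to one.

When both events occur, the final value of $Y_k(\beta,s_0)$ lies outside $\bar V$. Indeed, $c_l$ is lost at the endpoint, whereas $\bar V$ is still in the basin.

Stop $\beta$ when $Y_k(\beta,s_0)$ first leaves $V$, or on $\partial\mathbb D$ if it never does. This gives a random holomorphic function $y=Y_k(\beta,\cdot)$ on $B$. Take a weak limit of its distribution as $k\to\infty$, and then another as $V$ exhausts $U$. The limit distribution has three properties.

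- Almost surely, $y(s)\in K(P_s)$ for all $s$.
- The law of $y(s_0)$ is the harmonic measure $\omega$ of $U$ seen from $x(s_0)$. This follows from the conformal invariance of Brownian motion.
- For every polynomial $Q$, the mean of $Q(y(s))$ is $Q(x(s))$. This follows from optional stopping.

By 2.6, $y(s)=h_s(y(s_0))$. Thus $(h_s)_*\omega$ is a measure on $\partial K(P_s)$ which represents evaluation of polynomials at $x(s)$. By Walsh's theorem, real parts of polynomials are dense in $C(\partial K)$ whenever $K$ is compact with connected complement [Ga, Ch. II]. Therefore $(h_s)_*\omega$ is the harmonic measure seen from $x(s)$.

The bounded attracting Fatou components of a polynomial are Jordan domains [RY]. An orientation preserving circle homeomorphism which preserves Lebesgue measure is a rotation. Hence $h_s|\partial U$ extends to a conformal map from $U$ onto the Fatou component containing $x(s)$, taking $x(s_0)$ to $x(s)$. This map conjugates $P_{s_0}$ to $P_s$, since it does so on the boundary. In particular its image is the immediate basin.

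The quotients in (i) and (ii) are now holomorphic functions of $s$ with finitely many values near $s_0$. So they are constant. ∎

We say that a cylinder in $H^S$ *degenerates* at a connected component of $S$ if, on a set of positive measure, that component has $|\lambda|=1$ or a lost critical point. Every cylinder degenerates at some component. Lemma 3.3 and the maximum principle give:

**Corollary 3.4.** *If a cylinder degenerates at a component of $S$, then the multiplier of that component is independent of $s$ throughout the cylinder.*

We also need to bound the number of lost critical points. This depends on an area estimate.

**Lemma 3.5.** *Let $x\ne0$ be in the basin of the attracting fixed point $0$ of a monic polynomial $P_*$, and let $\eta>0$. There is a neighborhood $O$ of $x$ such that $\bigcup_{m\ge0}P^{-m}(O)$ has area less than $\eta$, for all monic $P$ of the same degree near $P_*$.*

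**Proof.** Choose a round disk $A$ about $x$ which lies in $K(P)$ and is disjoint from its forward images, for all $P$ near $P_*$. The components $A'$ of the sets $P^{-m}(A)$ are pairwise disjoint disks, so their total area is bounded. The orbit of $A'$ passes each critical point at most once before reaching $A$. Hence $P^m:A'\to A$ has bounded degree.

The preimage in $A'$ of a much smaller concentric disk $O$ therefore consists of boundedly many sets of uniformly small hyperbolic diameter. By Koebe's theorem, it occupies a uniformly small fraction of the area of $A'$. ∎

**Lemma 3.6.** *Let $S$ be a cycle of weight $n$, and let $\sigma$ be a marked cylinder on which $\lambda$ is a nonzero constant. If $e$ critical points are lost for all $a\in E$, then $\partial\sigma/\partial s$ has rank at most $n-1-e$.*

**Proof.** Suppose not. Then, for almost every $a_0\in E$, the map $\sigma(a_0,\cdot)$ also has rank greater than $n-1-e$. Normalize $\zeta$ by $Z_i=1$ for a suitable central $c_i$. There are only $n-1-e$ other attracted critical points. So there is a small holomorphic disk $B'\subset B$, centered at some $s_0$, on which all their values $Z_l$ are constant but $P_s$ is not. (The return map determines $f$ up to finitely many choices.) We will show that $P_s$ is nevertheless constant on $B'$.

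Use the notation of 3.3. For all maps near $P_{s_0}$, let $\alpha$ be the inverse of $\zeta$ on a fixed small disk $|y|\le r$, and let $V$ be the image of the open disk.

For each lost $c_l$, consider the last point outside $V$ in the orbit of $u_l$ under $P_{k,s_0}$. Along a subsequence, the corresponding iterates under $P_{k,s}$ converge to a function $x_l(s)$. By 3.3(ii), $\zeta(x_l(s))$ is constant. After shrinking $B'$, no earlier point of this orbit lies in $V$, for $s\in B'$ and $k$ large. For attracted $c_l$, the values $Z_l$ of $P_{k,s}$ converge to constants.

Thus there is a compact countable set $X$, consisting of $0$ and finitely many sequences $\{\lambda^m\xi\}_{m\geq0}$, with the following property. For any closed neighborhood $N$ of $X$ and all large $k$, the postcritical points of $P_{k,s}$ in $V$ belong to $\alpha(N)$ for every $s\in B'$.

It follows that all iterated preimages of the points $\alpha(y)$, with $|y|<r$ and $y\notin N$, move holomorphically over $B'$ without collision. This motion is conformal in the dynamical variable. Adjoin the fixed point $0$ and the Böttcher motion of the basin of infinity. By Słodkowski's theorem [Sl], the result extends to quasiconformal maps $h_{k,s}$ of the plane, with dilatation bounded independently of $k$.

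The dilatation is supported on $J(P_{k,s_0})$, which has area zero, and on the set of points whose first entry into $V$ belongs to $\alpha(N)$. Such a point either lies in $\alpha(N)$ or has an iterate close to
$$T=P_{s_0}^{-1}\big(\alpha(X\cap\{|y|\le r\})\big)\smallsetminus V.$$
This is a compact countable subset of the basin which does not contain $0$. Apply 3.5 at each of its points, with a summable sequence of bounds, and take a finite subcover. We see that the area of the support tends to zero if $k\to\infty$ and $N$ shrinks slowly to $X$.

Hence the $h_{k,s}$ converge to a conformal map of the plane. It fixes $0$ and is tangent to the identity at infinity, so it is the identity. It conjugates $P_{s_0}$ to $P_s$ near infinity. Thus $P_s=P_{s_0}$, a contradiction. ∎

## §4. Conformal Maps Between Moving Julia Sets.

For an integer $D\ge2$, put
$$\Lambda_D(x)=\sum_{m\ge0}D^{-m}e^{-iD^mx}.$$

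**Lemma 4.1.** *Let $\theta$ be an increasing real analytic diffeomorphism between intervals, and let $a>0$ and $c\in\mathbb C$. If $\Lambda_D(\theta(x))-c\,\theta'(x)\Lambda_D(ax)$ is smooth, then $\theta(x)=aD^jx+\beta$ for some integer $j$. Furthermore $e^{-iD^m\beta}\to ac$ as $m\to\infty$.*

**Proof.** Suppose that $\theta'(x_0)\notin aD^{\mathbb Z}$. Choose a bump function $\chi\ge0$ near $x_0$, on whose support $\theta'$ avoids this set. Integrate the given function against $\chi e^{iD^k\theta}$. By smoothness the result is $O(D^{-2k})$.

On the other hand, the $k$-th term of $\Lambda_D(\theta)$ contributes $D^{-k}\int\chi$. Every other term of either series has nonstationary phase. Two integrations by parts bound the $m$-th such term by $O(D^{-m-2\max(m,k)})$. This is a contradiction for large $k$.

So $\theta'$ is a constant $aD^j$. The same integration now compares the two terms of equal frequency, and gives the last assertion. ∎

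For $\lambda\in\mathbb D$ let $g_\lambda(z)=\lambda z+z^2$, with basin $U_\lambda$ and Julia set $J_\lambda$. Put $\mathcal U=\{(\lambda,z):z\in U_\lambda\}$. For $\lambda\ne0$, let $\zeta_\lambda$ be the Kœnigs function which takes the value $1$ at the critical value.

**Lemma 4.2.** *Let $\varphi\in\operatorname{Aut}(\mathbb D)$, and let $N$ be a disk centered on the unit circle. Suppose that $\psi_\lambda(z)\in U_{\varphi(\lambda)}$ is holomorphic in $(\lambda,z)$, for $|\lambda|<\epsilon$ and $z\in N\cap U_\lambda$. Suppose also that $\psi_\lambda(z)$ approaches $J_{\varphi(\lambda)}$ as $z$ approaches $N\cap J_\lambda$. Then $\varphi$ is the identity, and $\zeta_\lambda\circ\psi_\lambda=\lambda^j\zeta_\lambda$ on an open set, for some integer $j$.*

**Proof.** Let $\Psi_\lambda$ be the inverse Böttcher map of $g_\lambda$, extended over the unit circle. After composition with a Riemann map, $\psi_0$ extends by reflection. So on a small arc we can write $\psi_0(e^{ix})=\Psi_{\varphi(0)}(e^{i\theta(x)})$, with $\theta$ continuous and strictly increasing.

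Extend the motion of $J_\lambda$ to a holomorphic motion $h_\lambda$ of the plane. The functions $\lambda\mapsto\psi_\lambda(h_\lambda(z))$ form a normal family, and 2.6 identifies their limit as $z\to e^{ix}$. Thus $\psi$ is jointly continuous up to the boundary, with
$$\psi_\lambda\big(\Psi_\lambda(e^{ix})\big)=\Psi_{\varphi(\lambda)}\big(e^{i\theta(x)}\big).\tag{1}$$
In the coordinates given by Riemann maps, the reflected extensions of $\psi_\lambda$ converge uniformly as $\lambda\to0$. After shrinking $N$ and $\epsilon$, all the $\psi_\lambda$ are therefore univalent, and their inverses form a holomorphic family near the image arc.

*First suppose that $\theta$ is real analytic.* Then (1) also defines a conformal map on the outer side of $J_\lambda$. Quasicircles are conformally removable, so the two maps join to a conformal map across $J_\lambda$. By Vitali's theorem it is holomorphic in $\lambda$.

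Taking $\lambda=0$, we see that $J_{\varphi(0)}$ contains an analytic arc. By a classical theorem of Fatou, $J_\lambda$ contains no such arc when $\lambda\ne0$. So $\varphi(0)=0$. Differentiating the equation $\Psi_\lambda(z^2)=g_\lambda(\Psi_\lambda(z))$ gives
$$\partial_\lambda\Psi_\lambda(e^{ix})\big|_{\lambda=0}=-\tfrac12e^{ix}\Lambda_2(x).$$
The derivative of (1) at $\lambda=0$ now shows that $\varphi'(0)\Lambda_2(\theta)-\theta'\Lambda_2$ is analytic. By 4.1, $\theta(x)=2^jx+\beta$ and $e^{-i2^m\beta}\to1/\varphi'(0)$.

This limit must be the repelling fixed point $1$ of the squaring map. So $\varphi'(0)=1$, and $2^m\beta\in2\pi\mathbb Z$ for large $m$. Hence $\varphi$ is the identity and $g_\lambda^m\circ\psi_\lambda=g_\lambda^{m+j}$, which gives the conclusion.

*It remains to prove that $\theta$ is analytic.* For large $k$, the translation of angles by $2\pi/2^k$ is realized by a local branch $\gamma_k$ of $g_{\varphi(\lambda)}^{-k}\circ g_{\varphi(\lambda)}^k$. The family $\psi_\lambda^{-1}\circ\gamma_k\circ\psi_\lambda$ satisfies the hypotheses of the lemma, with the identity in place of $\varphi$. Its angle map
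$$\tau_k(x)=\theta^{-1}\big(\theta(x)+2\pi/2^k\big)$$
is analytic, by reflection at $\lambda=0$. By the first case, $\tau_k$ is affine with slope $2^{j_k}$.

Since $\tau_k=\tau_{k+1}\circ\tau_{k+1}$, we have $j_k=2j_{k+1}$ for all large $k$. So all these integers vanish. Thus $\theta$ conjugates translations to all small dyadic translations, and $\theta$ is affine. ∎

**Lemma 4.3.** *Let $r,r'$ be vertices of a cycle, and let $\psi_t:U_r(t)\to U_{r'}(t)$ be conformal isomorphisms which depend holomorphically on $t\in C$. Then $r=r'$. In centered coordinates, either $\psi_t(z)\equiv z$, or else $d(r)=2$ and $\psi_t(z)\equiv-z$.*

**Proof.** Use centered coordinates, and let $\Psi_{v,t}$ be the inverse Böttcher map over $v$. At the center, $\psi_0$ is a Möbius map. As in 4.2, for $t$ near the center, $\psi_t$ joins with $\Psi_{r',t}\circ\psi_0\circ\Psi_{r,t}^{-1}$ to give a conformal automorphism of the sphere.

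Put $d=d(r)$, and let $D$ be the product of the degrees around the cycle. Vary $f_r=z^d+b$, keeping the other maps monomial. The logarithmic derivatives of $\Psi_r(e^{ix})$ and $\Psi_{r'}(e^{ix})$ at $b=0$ are $-\Lambda_D(dx)/d$ and $-\Lambda_D(Mx)/M$, for some positive integer $M$. Write $\psi_0(e^{ix})=e^{i\theta(x)}$. Differentiating as before, and applying 4.1 to $M\theta$, we find that $\theta$ is affine. So $\psi_0(z)=\rho z$.

Since $\Psi_{v,t}(z)=z+O(1/z)$, it follows that $\psi_t(z)=\rho z$ and $\Psi_{r',t}(\rho z)=\rho\Psi_{r,t}(z)$.

If $f_r=z^d+a_2z^{d-2}+\cdots+a_d$, then the coefficient of $z^{-1}$ in $\Psi_r$ is $-a_2/d$. For $d\ge3$ the coefficient of $z^{-2}$ is $-a_3/d$. These are independent coordinates on $C$, at all vertices. Hence $r=r'$ and $\rho^2=1$, and also $\rho^3=1$ if $d\ge3$. ∎

## §5. Construction of Cylinders.

**Lemma 5.1.** *Let $S$ be a cycle of weight $n\ge2$. Suppose that $f_*\in\partial C^\sharp$ has $|\lambda|<1$, exactly one central critical point $c_i$, and exactly one lost critical point $c_j$. Then there is a holomorphic function $z(f)\in U_\lambda$, defined for $f\in C^\sharp$ near $f_*$, such that*
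$$R_{ji}=\zeta_\lambda(z)\qquad\text{when }\lambda\ne0 .$$
*The point $z$ approaches $J_\lambda$ if and only if $f$ approaches $\partial C^\sharp$. If $n=2$, then $(\lambda,z)$ is a local biholomorphism.*

We call $z$ the *position* of $c_j$.

**Proof.** Fix a Jordan domain $V\Subset U_{\lambda(f_*)}$ which contains $0$ and the critical value, and whose closure is mapped into $V$. For all $f$ near $f_*$, there is a unique univalent map $\alpha:V\to\mathbb C$ with $\alpha\circ g_\lambda=P\circ\alpha$ which takes $0$ to $0$ and the critical value to $u_i$.

To see this, restrict $P$ to a large invariant disk on which it has degree two. Successive branched double covers extend this restriction to a proper self-map of a disk, and this self-map is conjugate to $g_\lambda|U_\lambda$. The map $\alpha$ depends continuously on $f$. For $\lambda\ne0$ it is given near $0$ by the two Kœnigs functions, so it depends holomorphically on $f$ everywhere.

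Let $V_k$ be the component of $P^{-k}(\alpha(V))$ containing $0$. Let $N$ be the first index for which $P:V_{N+1}\to V_N$ has degree greater than two. This index is finite for $f\in C^\sharp$, and tends to infinity as $f\to f_*$. By lifting, $\alpha$ extends to a conformal conjugacy from $g_\lambda^{-N}(V)$ onto $V_N$.

> *Some critical value $u_l$ belongs to $V_N\smallsetminus V_{N-1}$.*

Otherwise $V_{N-1}$ would contain all critical values of $P|V_{N+1}$. Its preimage in $V_{N+1}$ would then be connected, hence equal to $V_N$. This contradicts the choice of $N$.

Such a critical value takes exactly $N$ steps to enter $V_0$. For $l\ne j$ the entry time of $u_l$ is bounded near $f_*$. So $u_j\in V_N\smallsetminus V_{N-1}$, and we put $z=\alpha^{-1}(u_j)$.

Under a small perturbation, $N$ can only stay fixed or drop by one. The map $\alpha^{-1}$ varies holomorphically on a neighborhood of $\bar V_{N-1}\cup\{u_j\}$, so $z$ is holomorphic. The formula for $R_{ji}$ is immediate. Both $z$ and $f$ approach the boundary precisely when $N\to\infty$.

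Finally, let $n=2$, and suppose that two nearby maps have the same $(\lambda,z)$. Their domains $V_N$ are then related by a conformal conjugacy which is close to the identity and matches the two distinct critical values. This conjugacy lifts successively to the whole basin. The two maps therefore have the same Blaschke model, and coincide by [M1, Theorem 4.1]. An injective holomorphic map between manifolds of equal dimension is a local biholomorphism. ∎

**Lemma 5.2.** *Let $S$ be a cycle of weight $n\geq 2$, and let $i\ne j$. For suitable small $\delta,\epsilon>0$, put*
$$\mathcal A=\{(\lambda,z)\in\mathcal U:\ |\lambda|<\epsilon,\ |z|>1-\delta\}.$$
*There is a nonempty open set $W\subset C^\sharp$ with a proper holomorphic map*
$$\big(\lambda,z,(x_l)_{l\ne i,j}\big):W\to\mathcal A\times\{|x_l|<\epsilon\},$$
*where $z$ is the position of $c_j$. For $\lambda\neq0$ we have $R_{ji}=\zeta_\lambda(z)$ and $R_{li}=\lambda^{-2}\zeta_\lambda(x_l)$.*

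**Proof.** We first construct a curve $\Gamma$ of maps with $c_i=0$. Take
$$f_v(z)=z^{e_v}(z-a_v)^{d(v)-e_v},$$
where $e_v=2$ at the vertex of $c_i$ and $e_v=1$ elsewhere. Call $v$ *active* if $d(v)>e_v$. An active vertex has one free critical point $e_va_v/d(v)$, whose critical value is a nonzero constant times $a_v^{d(v)}$. Give the label $j$ to the free critical point at the vertex of $j$.

Require each other free critical point to hit $a_{v'}$ when its orbit reaches the next active vertex $v'$. These equations express all the $a_v$ as nonconstant monomials in one parameter, and define $\Gamma$. On $\Gamma$ we have $P^2(u_l)=0$ for all $l\ne j$.

The curve passes through the center and is unbounded, so $Y=\Gamma\cap\partial C^\sharp$ is compact and nonempty. At points of $Y$ all the $a_v$ are nonzero, and only $c_j$ is lost.

Moreover only $c_i$ is central there. Otherwise the displayed assertion in the proof of 5.1, applied to a small Böttcher disk, would give some $u_l\in V_N\smallsetminus V_{N-1}$ with $l\ne j$. But $P$ is conjugate to $z^2$ on $V_N$, so no nonzero point of $V_N$ ever maps to $0$.

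Thus 5.1 applies, with one fixed $V$, near the closure of a small neighborhood $\mathcal N$ of $Y$. On this neighborhood define $x_l=\alpha^{-1}(P^2(u_l))$.

Near $Y$, the equations $\lambda=0$ and $x_l=0$ define exactly $\Gamma$. Indeed, they force $c_i=0$. They then force every critical point near $a_v$ to be a zero of $f_v$, so that all zeros near $a_v$ coincide. The remaining equations are those imposed above.

Consequently, for small $\epsilon$, the points of $\partial\mathcal N\cap\overline{C^\sharp}$ with $|\lambda|,|x_l|\le\epsilon$ form a compact subset of $C^\sharp$. Choosing $\delta$ and then shrinking $\epsilon$, we may assume that $|z|<1-\delta$ on this subset, and that $U_\lambda$ contains the closed disk of radius $1-\delta$.

Let $W$ be the set of points in $\mathcal N\cap C^\sharp$ with $|\lambda|<\epsilon$, $|x_l|<\epsilon$ and $|z|>1-\delta$. A sequence in $W$ whose image stays in a compact set cannot approach $\partial\mathcal N$. By 5.1 it cannot approach $\partial C^\sharp$ either. So the map is proper. ∎

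**Lemma 5.3.** *If $S$ is connected, then $H^S$ contains a cylinder whose image has nonempty interior, and on which $\lambda$ depends only on $a$.*

**Proof.** Fix a periodic label $i$. When $\lambda$ and $Z_i$ are nonzero, normalize $\zeta$ by $Z_i=1$. Let $\alpha$ be the local inverse of $\zeta$, extended univalently over a maximal disk $|y|<r$. The boundary of its image contains a critical point of $P$ [M3, §8]. So $u_l=\alpha(y)$ for some periodic $l$ and some $y$ with $|y|=|\lambda|r$.

For a large fixed $m$, let $W'\subset H^\sharp$ be the open set on which $r>1$ and
$$|Z_l|<|\lambda|,\qquad P^m(u_l)\in\alpha(\mathbb D)\qquad\text{for all }l\ne i.$$
On $W'$ the label found above must be $i$. Hence $r=1/|\lambda|$ and $u_i=\alpha(1)$.

The set $W'$ is nonempty. If $n\ge2$, use 5.2 with $\lambda\ne0$, with all $x_l=0$, and with $z$ an iterated preimage of $0$. For any $n$, let all trees land at $0$.

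The map $(\lambda,(Z_l/\lambda)_{l\neq i})$ from $W'$ to the product of $\mathbb D\smallsetminus\{0\}$ with a unit polydisk is proper. To check this, take a sequence whose images stay in a compact set. The maps $\alpha$ are uniformly bounded, and their images contain a fixed neighborhood of $0$. So they have a univalent limit. This limit carries the relations $u_i=\alpha(1)$ and $P^m(u_l)=\alpha(\lambda^mZ_l)$ to the limit polynomial. That polynomial is therefore hyperbolic, and belongs to $W'$.

Now restrict $\lambda$ to a half disk, and take a section by 3.2. ∎

## §6. Rigidity of the Cycles.

From now on $\Phi:H^S\to H^{S'}$ is a biholomorphism. Primes refer to $S'$, and functions on the target are pulled back by $\Phi$ without change of notation.

**Lemma 6.1.** *There is a bijection $k\mapsto k'$ between the connected components of $S$ and $S'$, such that $\lambda'_{k'}=\varphi_k(\lambda_k)$ with $\varphi_k\in\operatorname{Aut}(\mathbb D)$. Suppose that $\sigma$ is the product of a cylinder in the $k$-th factor with a ball in the other factors. Then $\Phi\circ\sigma$ degenerates only at $k'$.*

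**Proof.** Apply 3.4 to the image of such a product, using the cylinder of 5.3. Some multiplier $\lambda'_{k'}$ is independent of $s$. So $d\lambda_k\wedge d\lambda'_{k'}=0$ on an open set, and hence everywhere. The multipliers on each side are independent functions with connected fibers. Applying the same argument to $\Phi^{-1}$ gives the first statement.

The second follows from 3.4, since all the other multipliers depend on $s$. ∎

Fix corresponding components and drop the index $k$. Their cycles have weights $n$ and $n'$. Choose markings near a generic point and near its image. Say that a ratio $R$ *matches* a function $G$ if $d\lambda\wedge dR\wedge dG=0$.

**Lemma 6.2.** *Let $n\ge2$. If $n'\ge2$, every ratio matches a ratio of the target. If $n'=1$, every ratio matches a landing point of the target.*

**Proof.** Fix a small $\lambda$ such that $\lambda$ and $\varphi(\lambda)$ are nonzero. By 5.2 and 3.2 there is a cylinder whose variable $a$ parametrizes the position $z$. Its variable $s$ runs through the $x_l$, a small ball of tree coefficients, and a ball in the other factors. This cylinder has full rank in the fiber of $\lambda$, and $R_{ji}$ is a nonconstant function of $a$ alone.

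Apply $\Phi$ and project to the factor $k'$. By 6.1 we obtain a cylinder, again of full rank in a fiber of the multiplier. We may assume that it is marked, and that the sets of lost and central labels are constant on $E$ for some $s_0$. We claim that a function $G$ of the required kind is independent of $s$. There are three cases.

*If $n'=1$,* the periodic part is constant, and some non-periodic critical point is lost. Its landing point has boundary values in a fixed Julia set, which has no interior. These boundary values are independent of $s$, so the landing point is also.

*If there are two central critical points,* choose one with $Z'\ne0$ as denominator. Their ratio is bounded on a subcylinder, by 3.2. It is independent of $s$ by 3.3(i).

*If $n'\ge2$ and there is only one central critical point,* then some periodic label is lost. The projection to $C'$ has rank $n'-1$, so its derivative in $s$ has rank at least $n'-2$. By 3.6, exactly one periodic label is lost. Therefore 5.1 applies on a subcylinder. The position has boundary values in $J_{\varphi(\lambda)}$, so it is independent of $s$. Hence so is the corresponding ratio.

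As $\lambda$ varies, there are only finitely many choices of markings and of $G$. For one of them, $d\lambda\wedge dR_{ji}\wedge dG$ vanishes on a set of positive measure, and hence identically. Continue this identity to the chosen generic point. Continuation around loops realizes every permutation of labels within vertices, so every ratio is covered. ∎

By (∗), different unordered pairs $\{i,j\}$ give different foliations of a generic fiber of $\lambda$. Three different pairs give functionally dependent ratios exactly when they form a triangle.

**Lemma 6.3.** *We have $n=n'$, and $\Phi$ covers a biholomorphism $L:C\to C'$. If $n\ge2$, then $\varphi$ is the identity, $L$ lifts to the marked spaces, and every ratio satisfies $R=\lambda^mR'$ for some target ratio $R'$ and some integer $m$.*

**Proof.** If $n=n'=1$, take $L=\varphi$. Suppose next that $n,n'\ge2$. Applying 6.2 to $\Phi$ and $\Phi^{-1}$ gives a bijection between pairs, so $n=n'$. By (∗), $\Phi$ preserves the foliation by fibers of the projection to the cycle. These fibers are connected, so $\Phi$ covers a biholomorphism $L$.

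*The case $n=n'=2$.* Lemma 5.1 applies at every boundary point with $|\lambda|<1$. The map $W\to\mathcal A$ of 5.2 is now an unbranched covering. Compose a local inverse with $L$, and then take the position in the target. The resulting family satisfies the hypotheses of 4.2.

Thus $\varphi$ is the identity and $R=\lambda^mR'$. Interchanging the two labels inverts a ratio. So a loop interchanges the source labels if and only if it interchanges the target labels. Hence $L$ lifts over the complement of the discriminants, and then everywhere by Riemann's extension theorem.

*The case $n=n'\ge3$.* A permutation of labels is determined by its action on pairs, so again $L$ lifts. The only critical value of $\lambda$ on $C^\sharp$ is $0$. Therefore $\varphi(\lambda)=\omega\lambda$ with $|\omega|=1$.

A triangle of ratios matches a triangle. On a fiber of $\lambda$, let $x,y,x+y$ be the logarithms of the source ratios. Those of the target ratios then satisfy an equation $A_1(x)+A_2(y)=A_3(x+y)$, which forces the $A_\nu$ to be affine. So for any matching ratios $R,R'$ we have
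$$d\log R'=\kappa\;d\log R$$
along fibers, where $\kappa$ is locally constant and nonzero on generic fibers.

Take $R=R_{ji}$, and work on a component of a generic fiber of $\lambda$ in the set $W$ of 5.2. There $R=\zeta_\lambda(z)$ has zeros. Comparing residues shows that $\kappa$ is rational. In particular it is globally constant.

For every large $m$, the function $\zeta_\lambda$ has a critical point $z_m$ with $(\lambda,z_m)\in\mathcal A$ and $\zeta_\lambda(z_m)=\lambda^{-m}$. Along the hypersurface $z=z_m$ in the fiber, $R'$ is finite and nonzero, and $dR'=0$. So the conclusion of (∗) fails there for the target.

Every ratio belonging to another pair is nonconstant on this hypersurface, in the source and therefore in the target. Hence no $Z'_l$ vanishes identically on it, and (∗) forces $R'\in(\omega\lambda)^{\mathbb Z}$ there.

Comparing absolute values for $m$ and $m+1$ shows that $\kappa\in\mathbb Z$. By symmetry $1/\kappa\in\mathbb Z$. Inverting $R'$ if necessary, we get $R'=cR$ on our component, where $c\lambda^{-m}\in(\omega\lambda)^{\mathbb Z}$ for all large $m$. This gives $\omega=1$ and $c\in\lambda^{\mathbb Z}$. One exponent occurs on a set of positive measure, so the required identity holds everywhere.

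*Finally, we exclude $n\ge2$ and $n'=1$.* The reverse case is symmetric. If $n\geq3$, a triangle of dependent ratios would match three independent landing points, which is impossible. So let $n=2$, and let $R$ match the landing point $y$.

By 2.4, the map $(\lambda',y)$ from the marked target to $\mathcal U$ is a submersion with connected fibers. The projection of $\Phi^{-1}$ to $C$ is constant on these fibers. It therefore defines a holomorphic map $\Xi:\mathcal U\to C$ which covers $\varphi^{-1}$.

Each fiber of $(\lambda',y)$ maps onto a whole fiber of $H^S\to C$, since its image is a closed analytic subset of full dimension. The projection $H^S\to C$ has a continuous section. It follows that $\Xi$ is proper.

Apply 4.2 to the position of $\Xi(\lambda',y)$. We obtain $\lambda'=\lambda$ and $R\circ\Xi=\lambda^m\zeta_\lambda(y)$, after inverting $R$ if necessary. The right side is single valued. So over $\lambda\ne0$, the map $\Xi$ lifts to a proper, hence surjective, map to $C^\sharp\cap\{\lambda\ne0\}$. But $R$ has poles there, by 5.2, while $\zeta_\lambda$ has none. This is a contradiction. ∎

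**Proposition 6.4.** *If $n\ge2$, the two cycles are isomorphic, and $L$ is a relabeling composed with a rotation.*

**Proof.** The lift of $L$ preserves $\lambda$, which is a constant times $\prod c_l$. It fixes the origin, since this is the only point where $\lambda$ vanishes to order $n$. Its derivative $A$ at the origin permutes the coordinate hyperplanes.

The lift conjugates one deck group to the other. So $A$ also permutes the hyperplanes $c_l=c_m$, where $l,m$ belong to the same vertex. Thus we can identify the labels and vertices of the two cycles so that $A$ multiplies the coordinates at each vertex $v$ by a scalar $\rho_v$. Since $\lambda$ is preserved, $\prod\rho_v^{w(v)}=1$.

We claim that $F'=F$ and $\rho_v^{d(v)}=\rho_{F(v)}$. For a cycle with one vertex this has just been proved. Otherwise, let $c=\epsilon c^\circ$, with $c^\circ$ generic and $\epsilon\to0$.

Let $\zeta_v$ be the Kœnigs function over $v$, with derivative one at the origin. Then $\zeta_{F(v)}\circ f_v=\mu_v\zeta_v$. For $|z|=O(\epsilon^2)$ we have $f_v(z)=\mu_vz\,(1+O(|z|/\epsilon))$, and $\mu_v=O(\epsilon)$. Iterating this estimate gives $\zeta_v(z)=z(1+O(\epsilon))$ for such $z$. Therefore
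$$\zeta_v(c_i)=E_i\,(1+O(\epsilon)),\qquad E_i=f_v(c_i)/\mu_v\qquad(i\in v).$$
Here $E_i$ is a nonzero rational function of the coordinates at $v$, homogeneous of degree one.

For $i\in v$ and $j\in v^*$, the leading term of any function $\lambda^{\nu}R_{ij}$ is consequently
$$\lambda^m\,\frac{E_i}{E_j}\prod_{u\in[v,v^*)}\mu_u\tag{2}$$
for some integer $m$. The interval runs around the cycle from $v$ to $v^*$, and is empty if $v=v^*$.

For each vertex $u$, divide the degree of (2) in the coordinates at $u$ by $w(u)$. If $v=v^*$, the result is always $m$. Otherwise it is
$$m+1+\frac1{w(v)}\ \text{ at }v,\qquad m-\frac1{w(v^*)}\ \text{ at }v^*,$$
and it is $m+1$ at the vertices strictly between them, and $m$ elsewhere. These numbers determine $v$, $v^*$, $m$ and the interval.

Take $v^*=F(v)$, and compare leading terms in the identity $R=\lambda^mR'$ of 6.3. We conclude that $F'(v)=F(v)$. Now evaluate the two leading terms at a point where the coordinates at each vertex are equal and nonzero. There $E_i$ depends only on the vertex, and we obtain $\rho_v^{d(v)}=\rho_{F(v)}$. This proves the claim.

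Thus $A$ is a rotation. An automorphism of a bounded domain which fixes a point, with derivative the identity, is itself the identity (Cartan's uniqueness theorem). So the lift of $L$ equals $A$. ∎

## §7. Rigidity of the Trees.

We now use centered coordinates at all vertices. A rotation of the cycles extends over the trees, by choosing roots successively. So, after composing $\Phi$ with elementary maps, we may assume that the cycles of $S$ and $S'$ are identified, and that $L$ is the identity for each cycle of weight at least two.

**Lemma 7.1.** *There is a bijection $l\mapsto l'$ of non-periodic labels, and $\Phi$ lifts to the spaces in which these labels are marked. We have $r(l')=r(l)$ and $y'_{l'}=\pm y_l$, where the minus sign requires $d(r(l))=2$. For a cycle of weight one which carries a tree, $L$ is also the identity.*

**Proof.** Fix the periodic part $t$ of one connected component, and a non-periodic label $l$ in that component. By 2.4 and 3.2, there is a cylinder whose variable $a$ parametrizes $y_l$. Its variable $s$ runs through the other landing points and a ball in the other factors.

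The image cylinder degenerates at the corresponding component, by 6.1. There the periodic part $L(t)$ is constant. So some landing point $y'_{l'}$ has boundary values in a fixed Jordan curve, and is independent of $s$.

As in 6.2, it follows that $y'_{l'}$ is locally a function of $(t,y_l)$. Different labels give different foliations. Applying the same argument to $\Phi^{-1}$, we get a bijection of labels which commutes with continuation around loops. Hence $\Phi$ lifts.

By 2.4, the fibers of $(t,y_l)$ and of $(t',y'_{l'})$ are connected. Thus $y'_{l'}=\psi_t(y_l)$ for a holomorphic family of conformal isomorphisms
$$\psi_t:U_{r(l)}(t)\to U_{r(l')}(L(t)).$$
For a cycle of weight one, 4.2 shows that $L$ is the identity. Now apply 4.3. ∎

We will repeatedly use one observation. If a holomorphic germ is mapped by a finite map to functions of certain variables only, then it depends only on those variables.

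By 7.1 and this observation, near the center the lift of $\Phi$ acts on the tree coordinates by a germ $\Theta$ which is independent of $t$ and fixes the origin. At the origin $dy_l=db_v$, where $v$ is the root. So two labels belong to the same tree exactly when their differentials there are proportional.

It follows that trees correspond to trees, and that the sign in 7.1 is constant on each tree. By the observation, $\Theta$ is a product of germs, one for each tree. It remains to identify these germs.

**Lemma 7.2.** *Let $\Theta$ be a biholomorphic germ, fixing the origin, between the marked coefficient spaces of two trees. Suppose that $y'_{l'}\circ\Theta=\tau y_l$ for a bijection of labels and a root of unity $\tau$. Suppose also that $\Theta$ intertwines the deck groups through this bijection. Then the trees are isomorphic. Up to relabeling and flips, $\Theta$ is a rotation with $\rho_v^{d(v)}=\tau$ at the root $v$.*

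**Proof.** We use induction on the number of vertices. After a rotation we may assume that $\tau=1$. If there is only one label, there is nothing to prove. In general the bijection takes vertices to vertices, since these are the orbits of the deck groups.

Put $d=d(v)$, and write $y_l=f_v(x_l)$. Here $x_l=c_l$ for labels at $v$. For the other labels, $x_l$ is the landing point in the plane of $v$ for one of the subtrees attached to $v$.

Divide the labels into *classes*: each label at $v$ is a class by itself, and each attached subtree is one class. At the origin, $y_l-y_m$ vanishes to order exactly $d$ if $l$ and $m$ belong to different classes. It vanishes to higher order if they belong to the same class. Hence $\Theta$ preserves $d$ and the classes.

Next we recognize the root.

- If $d\ge3$, it is the only vertex whose labels lie in different classes.
- Suppose that $d=2$ and that there are at least two subtrees. The leading form of $y_l-y_m$ is $\pm b_u^2$ if one class is the root and the other is the subtree with root $u$. It is $b_u^2-b_{u^*}^2$ for two different subtrees. So the root is the only class for which all these forms are squares.
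- If $d=2$ and there is just one subtree, with more than one label, then the root is the only class with one element.
- In the remaining case, both trees are chains of two vertices of weight one. After a flip if necessary, root corresponds to root.

By the observation, the coordinates of the target root depend only on those of the source root. If $d=2$, then $f'_v=f_v$, and we put $\rho=1$.

If $d\ge3$, the differences of the critical values of $f_v$ form a finite homogeneous map of the vector $c=(c_l)_{l\in v}$. So $c'$ is a function of $c$. For $\epsilon$ near $1$, the vector $c'(\epsilon c)/\epsilon$ varies continuously in a finite set, and is therefore constant. Thus $c'$ is homogeneous of degree one, hence linear. It commutes with all permutations, so $c'=\rho c$ by Schur's lemma. Comparing critical values gives $\rho^d=1$ and $b'_v=b_v$. In either case,
$$f'_v(\rho z)=f_v(z).$$

For a label $m$ in a subtree, $X=x'_{m'}/\rho$ is now a holomorphic solution of $f_v(X)=f_v(x_m)$. The same argument shows that $X$ is a linear function of $c$ and $x_m$. So $x_m\mapsto X$ is an affine symmetry of the generic centered polynomial of degree $d$. It is the identity if $d\ge3$, and is $\pm$ the identity if $d=2$. Comparing differentials at the origin shows that the sign is constant on each subtree.

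By the observation, $\Theta$ therefore induces a germ on each subtree. This germ satisfies the hypotheses of the lemma with $\tau=\rho$ if $d\ge3$, and with $\tau=\pm1$ if $d=2$. These are exactly the relations allowed in Definition 2.1, so the induction is complete. ∎

**Proof of 2.2.** By 6.1, 6.3 and 6.4, the cycles of $S$ and $S'$ are isomorphic. By 7.1 and 7.2, corresponding trees are isomorphic and are attached at corresponding vertices. Hence $S\cong S'$. The converse is clear.

These results also show that $\Phi$ can be composed with elementary maps so as to become the identity near the center. Disk automorphisms are needed only for cycles of weight one which carry no tree. By the identity theorem, the composition is the identity everywhere.

The number of elementary maps used is bounded in terms of $S$. There are only finitely many relabelings, rotations and flips, and all of them fix the center. This proves the last assertion. ∎
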